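\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pre}{\rightsquigarrow}

\begin{document}

\title[A regular Fr\'echet--Urysohn space that is not H-separable]
{A ZFC example of a countable regular Fr\'echet--Urysohn space that is not H-separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a countable zero-dimensional Hausdorff space that is Fr\'echet--Urysohn and $\alpha_3$ but not H-separable. This answers two questions of Bardyla, Maesano and Zdomskyy. Regular Fr\'echet--Urysohn examples were previously known under $\pp=\bb$ or $\bb=\cc$, by work of Dow and Pecoraro. The property $\alpha_3$ cannot be improved to $\alpha_2$. Our space is also the union of two dense hereditarily H-separable subspaces, so H-separability is not preserved by finite unions.
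\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``almost all'' means ``all but finitely many''. A space is \emph{M-separable}, or selectively separable \cite{Sch}, if for every sequence $\langle D_n:n\in\omega\rangle$ of dense sets there are finite $F_n\subseteq D_n$ with dense union. It is \emph{H-separable} \cite{BBM} if the $F_n$ can be chosen so that every nonempty open set meets almost all of them. It is \emph{mH-separable} (wH-separable in \cite{GS}) if the latter can be done for every decreasing sequence of dense sets.

A space is \emph{Fr\'echet--Urysohn} if every point in the closure of a set is the limit of a sequence from that set. Following Arhangel'ski\u{\i} \cite{Arh}, a space is $\alpha_2$ if, whenever countably infinite sets $S_n$ ($n\in\omega$) converge to a point $x$, some set converging to $x$ has infinite intersection with every $S_n$. For $\alpha_3$ one asks for infinite intersection with infinitely many $S_n$, and for $\alpha_4$ for nonempty intersection with infinitely many $S_n$.

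\subsection*{Previous results}
Countable Fr\'echet--Urysohn spaces are M-separable, by Barman and Dow \cite{BD}. As noted in \cite{BMZ}, results of Gruenhage and Sakai \cite{GS} show that they are even mH-separable. The best previous results on their H-separability are the following.

Bardyla, Maesano and Zdomskyy \cite{BMZ} constructed in ZFC a countable \emph{Hausdorff} Fr\'echet--Urysohn space that is not H-separable. Under $\pp=\cc$ they obtained one that is zero-dimensional and $\alpha_4$. They also proved that every separable Fr\'echet--Urysohn $\alpha_2$ space is H-separable \cite[Proposition 3.3]{BMZ}. They asked:
\begin{itemize}
\item Is there a ZFC example of a countable \emph{regular} Fr\'echet--Urysohn space, or at least a countable regular mH-separable space, that is not H-separable? \cite[Question 1.3(1)]{BMZ}
\item Is it consistent that every (regular) Fr\'echet--Urysohn $\alpha_4$, respectively $\alpha_3$, space is H-separable? \cite[Question 1.4]{BMZ}
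\end{itemize}

Dow and Pecoraro \cite{DP} constructed in ZFC a countable zero-dimensional mH-separable space that is not H-separable. They obtained zero-dimensional Fr\'echet--Urysohn examples, of $\pi$-weight $\bb$, under each of the hypotheses $\bb=\cc$ and $\pp=\bb$. They left open whether a regular Fr\'echet--Urysohn example exists in ZFC.

\subsection*{The new result}

\begin{theorem}[ZFC]\label{main}
There is a countable zero-dimensional Hausdorff space $X$ without isolated points such that:
\begin{enumerate}
\item $X$ is Fr\'echet--Urysohn and $\alpha_3$;
\item $X$ is not H-separable;
\item $X$ is the union of two disjoint dense sets $X_0,X_1$, and every subspace of $X_0$ or of $X_1$ is H-separable.
\end{enumerate}
Moreover, if $\pp=\bb$ or $\bb=\cc$, then the weight and the $\pi$-weight of $X$ equal $\bb$.
\end{theorem}

Parts (1) and (2) answer the first question positively and all versions of the second negatively. By the result on $\alpha_2$ quoted above, $\alpha_3$ cannot be replaced by $\alpha_2$. Part (3) shows that H-separability is not preserved by finite unions. In contrast, M-separability is preserved by finite unions \cite{GS}. With its last sentence, the theorem contains all three main theorems of \cite{DP}. We do not settle the separate problem of whether ZFC gives a countable regular Fr\'echet--Urysohn space of $\pi$-weight exactly $\bb$; see \cite{DP,FGHK}.

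\subsection*{Method}
We define a topology on a tree from an unbounded chain $\langle f_\alpha:\alpha<\bb\rangle$ in $\omega^\omega$, and then pass to its sequential modification. This strategy comes from Dow's Fr\'echet--Urysohn space of uncountable $\pi$-weight \cite{Dow}. The sets $B_\alpha$ that defeat H-separability, and the auxiliary sets $I_\beta(s)$, are adapted from \cite{DP}. The use of branches of a tree for this purpose goes back to \cite{BMZ}.

There are two new ingredients. First, we surround each point of $B_\alpha$ by a metric neighbourhood whose size is governed by the same function $f_\alpha$. This makes it possible to diagonalize convergent sequences in ZFC (Lemma \ref{diag}). Second, for a given closed set and a given point outside it, only finitely many $B_\alpha$ matter (Lemma \ref{finite}). This gives regularity of the sequential modification.

\section{The construction}

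We use the standard cardinals $\omega_1\le\pp\le\bb\le\cc$; see \cite{Bla}. Recall that $\bb$ is regular. Fix a sequence $\langle f_\alpha:\alpha<\bb\rangle$ of strictly increasing functions in $\omega^\omega$ that is increasing and unbounded with respect to eventual domination $<^*$. It has the following standard property.

\begin{itemize}
\item[(U)] If $M\subseteq\omega$ is infinite and $g:M\to\omega$, then for all sufficiently large $\beta<\bb$ there are infinitely many $m\in M$ with $g(m)<f_\beta(m)$.
\end{itemize}

Indeed, if no $\beta$ worked, then $n\mapsto g(\min(M\setminus n))$ would bound the sequence. If one $\beta$ works, so does every larger one.

\subsection*{The underlying set}
Let $X$ be the set of finite subsets of $\omega$, and put $\max\emptyset=0$. For each $n$, only finitely many $t\in X$ have $\max t\le n$. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset t$ if in addition $s\ne t$. Put
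\[
N(s,n)=\{t\in X: s\sqsubseteq t\text{ and every element of $t\setminus s$ exceeds }n\}.
\]
The sets $N(s,n)$, $n\in\omega$, form a decreasing clopen base at $s$ for the metrizable topology $\tau_0$ that $X$ inherits from the Cantor set. If $t\in N(s,n)$, then $N(t,n)\subseteq N(s,n)$.

Every $t\in N(s,n)\setminus\{s\}$ has $\max t>n$. We shall often use the following consequence. If $L\subseteq\omega$ is infinite and $t_n\in N(s,n)\setminus\{s\}$ for $n\in L$, then $n\mapsto t_n$ is finite-to-one, and $\{t_n:n\in L\}$ is an infinite set that $\tau_0$-converges to $s$.

\subsection*{Labels}
Let $\langle\sigma_k:k\in\omega\rangle$ enumerate $\omega^{<\omega}$ without repetitions. Let $e:\omega\to\omega$ take every value infinitely often. Writing $t\setminus k=\{i\in t:i\ge k\}$, define
\[
D_k=\{t\in X\setminus\{\emptyset\}: e(\max t)=k\text{ and $|t\setminus k|$ is odd}\}.
\]
These sets are pairwise disjoint. The points of $D_k$ have the \emph{label} $\sigma_k$, and the points outside $\bigcup_kD_k$ are \emph{unlabelled}. The parity condition is included only for the sake of Theorem \ref{main}(3).

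For $\alpha<\bb$ let
\[
B_\alpha=\bigcup_{k:\ \sigma_k\subseteq f_\alpha}\{t\in D_k:\max t\le f_\alpha(|\sigma_k|)\}.
\]
The first of the following facts is immediate. The second follows from it, because distinct functions have only finitely many common initial segments.
\begin{itemize}
\item[(B1)] Every point of $B_\alpha$ is labelled by an initial segment of $f_\alpha$, and each label occurs only finitely often in $B_\alpha$.
\item[(B2)] If $\alpha\neq\beta$, then $B_\alpha\cap B_\beta$ is finite.
\end{itemize}

\subsection*{The topology}
For $s\in X$ and $\alpha<\bb$ define
\begin{align*}
C_\alpha(s)&=\bigcup\{N(b,f_\alpha(\max b)): b\in B_\alpha,\ s\sqsubset b\},\\
C^-_\alpha(s)&=\bigcup\{N(b,f_\alpha(\max b))\setminus\{b\}: b\in B_\alpha,\ s\sqsubset b\}.
\end{align*}
Both sets consist of proper end-extensions of $s$.

\begin{lemma}\label{basic}
Let $s,t,u\in X$ and $\alpha<\bb$.
\begin{itemize}
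\item[(a)] If $s\sqsubset t$, then $t\in C_\alpha(s)$ if and only if $t\in C^-_\alpha(s)\cup B_\alpha$.
\item[(b)] If $t\in C^-_\alpha(s)$ and $t\sqsubseteq u$, then $u\in C^-_\alpha(s)$.
\item[(c)] If $t\in C^-_\alpha(s)$, then $\max t>f_\alpha(\min(t\setminus s))$.
\item[(d)] If $s\sqsubseteq t\sqsubseteq u$, $t\notin C_\alpha(s)$ and $u\notin C_\alpha(t)$, then $u\notin C_\alpha(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b) and (c), take $b\in B_\alpha$ with $s\sqsubset b\sqsubset t$ and $\min(t\setminus b)>f_\alpha(\max b)$. If $t\sqsubseteq u$, then $\min(u\setminus b)=\min(t\setminus b)$, which gives (b). Since $\max b\ge\min(t\setminus s)$ and $f_\alpha$ is increasing, (c) follows too.

For (d), suppose that $b\in B_\alpha$, $s\sqsubset b$ and $u\in N(b,f_\alpha(\max b))$. Both $b$ and $t$ are initial segments of $u$. If $t\sqsubset b$, then $u\in C_\alpha(t)$. If $b\sqsubseteq t$, then $t\setminus b\subseteq u\setminus b$, so $t\in N(b,f_\alpha(\max b))\subseteq C_\alpha(s)$. Both cases contradict the hypothesis.
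\end{proof}

For $s\in X$, $n\in\omega$ and finite $F\subseteq\bb$, let
\[
W(s,n,F)=N(s,n)\setminus\bigcup_{\alpha\in F}C_\alpha(s).
\]
For fixed $s$, these sets contain $s$ and their family is closed under finite intersections. By Lemma \ref{basic}(d), $t\in W(s,n,F)$ implies $W(t,n,F)\subseteq W(s,n,F)$. Hence there is a topology $\tau\supseteq\tau_0$, of weight at most $\bb$, in which the sets $W(s,n,F)$ form an open neighbourhood base at $s$.

For an infinite set $S\subseteq X$, write $S\to s$ if $S$ converges to $s$ in $\tau$. Explicitly, this means that $S$ $\tau_0$-converges to $s$ and $S\cap C_\alpha(s)$ is finite for all $\alpha$. We also need a weaker relation. Write $S\pre s$ if $S$ is infinite, $S$ $\tau_0$-converges to $s$, and $S\cap C^-_\alpha(s)$ is finite for all $\alpha$. Both relations pass to infinite subsets of $S$. By Lemma \ref{basic}(a),
\begin{equation}\label{conv}
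S\to s\quad\Longleftrightarrow\quad S\pre s\ \text{ and }\ S\cap B_\alpha\text{ is finite for all }\alpha<\bb.
\end{equation}

Let $\tau^*$ be the sequential modification of $\tau$. Thus a set $A$ is $\tau^*$-closed if and only if $S\subseteq A$ and $S\to s$ imply $s\in A$. Then $\tau^*\supseteq\tau$, so $\tau^*$ is Hausdorff. The two topologies have the same convergent sequences. Indeed, if $S\to s$ and $s\in U\in\tau^*$, then $S\setminus U$ is finite, since otherwise $S\setminus U\to s$ would force $s\in X\setminus U$.

The space of Theorem \ref{main} is $(X,\tau^*)$. From now on, topological terms refer to $\tau^*$ unless another topology is named. Put
\[
X_i=\{t\in X:|t|\equiv i\pmod 2\}\qquad(i=0,1).
\]

\section{Failure of H-separability}

\begin{proposition}\label{dense}
The space $X$ has no isolated points. The sets $X_0$, $X_1$ and $D_k$ $(k\in\omega)$ are dense.
\end{proposition}

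\begin{proof}
Fix $s\in X$ and $k\in\omega$, and let
\[
P=\{s\cup\{m\}: m>\max s,\ m\ge k,\ e(m)=k\}.
\]
This infinite set $\tau_0$-converges to $s$. It misses every $C^-_\alpha(s)$, because nothing lies strictly between $s$ and $s\cup\{m\}$ in the order $\sqsubset$. Each of its points is unlabelled or lies in $D_k$, so it has finite intersection with each $B_\alpha$ by (B1). Thus $P\to s$ by \eqref{conv}. It follows that $s$ is not isolated and lies in the closure of both $X_0$ and $X_1$.

If $|s\setminus k|$ is even, then $P\subseteq D_k$, so $s\in\overline{D_k}$. If $|s\setminus k|$ is odd, then $|t\setminus k|$ is even for all $t\in P$. By the previous case $P\subseteq\overline{D_k}$, so again $s\in\overline{D_k}$.
\end{proof}

\begin{proposition}\label{notH}
For every choice of finite sets $F_k\subseteq D_k$, some nonempty open set misses $F_k$ for infinitely many $k$. Hence $X$ is not H-separable.
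\end{proposition}

\begin{proof}
Choose $h:\omega^{<\omega}\to\omega$ such that $\max t\le h(\sigma_k)$ for all $k$ and all $t\in F_k$. For $\sigma\in\omega^{<\omega}$, let
\[
K_\sigma=\{f\in\omega^\omega:\sigma\subseteq f\text{ and }f(n)<h(f{\restriction}n)\text{ for all }n\ge|\sigma|\}.
\]
By induction on $n$, the set $\{f{\restriction}n:f\in K_\sigma\}$ is finite. So each $K_\sigma$ is pointwise bounded, and $\bigcup_\sigma K_\sigma$ is $<^*$-bounded. Choose $\alpha$ with $f_\alpha\notin\bigcup_\sigma K_\sigma$. Then $f_\alpha(n)\ge h(f_\alpha{\restriction}n)$ for infinitely many $n$.

For each such $n$, the index $k$ with $\sigma_k=f_\alpha{\restriction}n$ satisfies $F_k\subseteq B_\alpha\subseteq C_\alpha(\emptyset)$. The nonempty open set $W(\emptyset,0,\{\alpha\})$ misses all these $F_k$.
\end{proof}

\section{Diagonalization and the Fr\'echet--Urysohn property}

For $s\in X$ and $\beta<\bb$, put
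\[
I_\beta(s)=\{t\in X: s\sqsubset t\text{ and }\max t<f_\beta(\min(t\setminus s))\}.
\]

\begin{lemma}\label{trap}
\leavevmode
\begin{itemize}
\item[(a)] If an infinite set $S$ $\tau_0$-converges to $s$, then $S\cap I_\beta(s)$ is infinite for all sufficiently large $\beta<\bb$.
\item[(b)] If $\beta\le\alpha<\bb$, there is $n\in\omega$ such that $I_\beta(s)\cap N(s,n)\cap C^-_\alpha(s)=\emptyset$ for all $s\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $M=\{\min(t\setminus s):t\in S,\ s\sqsubset t\}$ is infinite. For $m\in M$ choose $t_m\in S$ with $s\sqsubset t_m$ and $\min(t_m\setminus s)=m$. Apply (U) to $m\mapsto\max t_m$.

(b) Choose $n$ with $f_\beta(m)\le f_\alpha(m)$ for all $m>n$, and apply Lemma \ref{basic}(c).
\end{proof}

The number $n$ in part (b) does not depend on $s$. This allows the limit points to vary in the next two lemmas.

\begin{lemma}\label{thin}
Suppose that $S_n\pre s_n$ for all $n\in\omega$. There are infinite sets $T_n\subseteq (S_n\cap N(s_n,n))\setminus\{s_n\}$ such that, for every $\alpha<\bb$, we have $T_n\cap C^-_\alpha(s_n)=\emptyset$ for almost all $n$.
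\end{lemma}

\begin{proof}
Since $\bb$ has uncountable cofinality, Lemma \ref{trap}(a) gives a single $\beta<\bb$ such that every $S_n\cap I_\beta(s_n)$ is infinite. For $\alpha<\beta$, choose $g_\alpha\in\omega^\omega$ such that $\max t\le g_\alpha(n)$ for all $t$ in the finite set $S_n\cap C^-_\alpha(s_n)$. As $\beta<\bb$, some $g\in\omega^\omega$ eventually dominates each of these functions. Put
\[
T_n=\{t\in S_n\cap I_\beta(s_n)\cap N(s_n,n):\max t>g(n)\}.
\]
This is a cofinite subset of $S_n\cap I_\beta(s_n)$. The conclusion holds for $\alpha<\beta$ by the choice of $g$, and for $\alpha\ge\beta$ by Lemma \ref{trap}(b).
\end{proof}

\begin{lemma}\label{diag}
Suppose that $S_n\pre s_n$ for all $n\in\omega$. Suppose also that, for each $\alpha<\bb$, the set $S_n\cap B_\alpha$ is finite for almost all $n$. Then there are an infinite $L\subseteq\omega$ and infinite sets
\[
T_n\subseteq (S_n\cap N(s_n,n))\setminus\{s_n\}\qquad(n\in L)
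\]
such that, for every $\alpha<\bb$, we have $T_n\cap C_\alpha(s_n)=\emptyset$ for almost all $n\in L$.
\end{lemma}

By \eqref{conv}, the hypotheses hold whenever $S_n\to s_n$ for all $n$.

\begin{proof}
Start with the sets $T_n$ from Lemma \ref{thin}. By Lemma \ref{basic}(a), it suffices to shrink them, and to pass to an infinite set of indices, so that each $B_\alpha$ meets $T_n$ for only finitely many of the remaining $n$.

Let $K=(\omega+1)^\omega$, where $\omega+1$ has the order topology, and fix a compatible metric on this compact space. Define $\ell:X\to K$ as follows. If $t$ has label $\sigma$, then $\ell(t)$ is $\sigma$ followed by the constant sequence with value $\omega$. If $t$ is unlabelled, then $\ell(t)$ is the constant sequence with value $\omega$. By (B1), every neighbourhood of $f_\alpha$ in $K$ contains $\ell(t)$ for almost all $t\in B_\alpha$.

Since $K$ is covered by finitely many balls of radius $2^{-n}$, we may shrink $T_n$ to an infinite set whose image under $\ell$ lies in one such ball. Let $z_n$ be its centre. Choose an infinite $L\subseteq\omega$ such that $\langle z_n:n\in L\rangle$ converges to some $z\in K$.

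Suppose that $f_\alpha\ne z$, and take disjoint neighbourhoods $O$ of $f_\alpha$ and $O'$ of $z$. For almost all $n\in L$ we have $\ell[T_n]\subseteq O'$. For these $n$, the set $T_n\cap B_\alpha$ lies in the fixed finite set $B_\alpha\setminus\ell^{-1}[O]$. Since $\max t>n$ for $t\in T_n$, it follows that $T_n\cap B_\alpha=\emptyset$ for almost all $n\in L$.

There is at most one $\gamma$ with $f_\gamma=z$. If there is one, remove from $L$ the finitely many $n$ for which $S_n\cap B_\gamma$ is infinite, and replace each remaining $T_n$ by $T_n\setminus B_\gamma$.
\end{proof}

\begin{proposition}\label{FU}
The space $X$ is Fr\'echet--Urysohn and $\alpha_3$.
\end{proposition}

\begin{proof}
For $A\subseteq X$, let $A'=A\cup\{s:S\to s\text{ for some }S\subseteq A\}$. To prove that $X$ is Fr\'echet--Urysohn, it suffices to show that $A'$ is closed.

Let $S\subseteq A'$ and $S\to s$. If $S\cap A$ is infinite, then $s\in A'$. Otherwise, choose distinct points $s_n\in S\setminus A$ with $s_n\in N(s,n)\setminus\{s\}$, and sets $S_n\subseteq A$ with $S_n\to s_n$. Apply Lemma \ref{diag}, and pick $t_n\in T_n$ for $n\in L$. Then $t_n\in N(s,n)\setminus\{s\}$. For each $\alpha$ and almost all $n\in L$, we have $s_n\notin C_\alpha(s)$ and $t_n\notin C_\alpha(s_n)$. For these $n$, Lemma \ref{basic}(d) gives $t_n\notin C_\alpha(s)$. Hence $\{t_n:n\in L\}\to s$, and $s\in A'$.

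For $\alpha_3$, suppose that $S_n\to s$ for all $n$. Apply Lemma \ref{diag} with $s_n=s$, and let $T=\bigcup_{n\in L}T_n$. For each basic set $W=W(s,m,F)$, the set $T_n\setminus W$ is finite for every $n\in L$ and empty for almost all $n\in L$. Thus $T\to s$, and $T\cap S_n$ is infinite for all $n\in L$.
\end{proof}

\section{Regularity}

\begin{lemma}\label{finite}
Let $A\subseteq X$ be closed and let $s\notin A$. Then the set
\[
\Gamma(A,s)=\{\alpha<\bb: S\pre s\text{ for some }S\subseteq A\cap B_\alpha\}
\]
is finite.
\end{lemma}

\begin{proof}
Otherwise there are distinct ordinals $\alpha_n$ and sets $S_n\subseteq A\cap B_{\alpha_n}$ with $S_n\pre s$, for $n\in\omega$. By (B2), each $B_\alpha$ has infinite intersection with $S_n$ for at most one $n$. So Lemma \ref{diag} applies with $s_n=s$. Picking $t_n\in T_n$ for $n\in L$, we obtain a subset $\{t_n:n\in L\}$ of $A$ that converges to $s$. This is impossible, since $A$ is closed and $s\notin A$.
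\end{proof}

\begin{proposition}\label{regular}
The space $X$ is regular and zero-dimensional.
\end{proposition}

\begin{proof}
Let $A$ be closed and let $s\notin A$. By Lemma \ref{finite}, there is $g\in\omega^\omega$ with $g(m)\ge f_\alpha(m)$ for all $m\in\omega$ and all $\alpha\in\Gamma(A,s)$. Put
\[
O=\bigcup\{N(a,g(\max a)):a\in A,\ s\sqsubset a\}.
\]
This set is $\tau_0$-open and does not contain $s$. We claim that $s\notin\overline O$.

Suppose otherwise. By Proposition \ref{FU}, there is $S\subseteq O$ with $S\to s$. Choose distinct points $t_n\in S\cap N(s,n)$, and points $a_n\in A$ with $s\sqsubset a_n$ and $t_n\in N(a_n,g(\max a_n))$. Since $s\sqsubset a_n\sqsubseteq t_n$, we have $a_n\in N(s,n)\setminus\{s\}$. By Lemma \ref{basic}(b), $a_n\in C^-_\alpha(s)$ implies $t_n\in C^-_\alpha(s)$. For each $\alpha$, the latter holds for only finitely many $n$. Hence the set $R=\{a_n:n\in\omega\}$ satisfies $R\pre s$.

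As $R\subseteq A$, the set $R$ does not converge to $s$. By \eqref{conv}, $R\cap B_\alpha$ is infinite for some $\alpha$, and this $\alpha$ belongs to $\Gamma(A,s)$. For each of the infinitely many $n$ with $a_n\in B_\alpha$, we get
\[
t_n\in N(a_n,g(\max a_n))\subseteq N(a_n,f_\alpha(\max a_n))\subseteq C_\alpha(s).
\]
This contradicts $S\to s$ and proves the claim.

Consequently $V=N(s,0)\setminus O$ is a neighbourhood of $s$. It is $\tau_0$-closed, hence closed. It is disjoint from $A$, because every $a\in A\cap N(s,0)$ properly extends $s$ and so lies in $O$. Thus $X$ is regular.

A countable regular space is Lindel\"of and hence normal. A Urysohn function on it omits some value in $(0,1)$, so disjoint closed sets are separated by a clopen set. Therefore $X$ is zero-dimensional.
\end{proof}

\section{The subspaces $X_0$ and $X_1$}

In $\omega^{<\omega}$, an \emph{antichain} is a set of sequences that are pairwise incomparable under inclusion. We use the following well-known fact.

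\begin{lemma}\label{wide}
If $R\subseteq\omega^{<\omega}$ contains arbitrarily large finite antichains, then it contains an infinite antichain.
\end{lemma}

\begin{proof}
Call such a set \emph{wide}. If a finite union is wide, then so is one of its terms. Take incomparable $\sigma,\sigma'\in R$. A sequence comparable with both is an initial segment of both, so there are only finitely many such sequences. Hence, for one of $\sigma,\sigma'$, the members of $R$ incomparable with it form a wide set. Keep that sequence and repeat the argument inside this wide set. The sequences kept form an infinite antichain.
\end{proof}

\begin{lemma}\label{local}
Let $i\in\{0,1\}$ and $s\in X_i$. Suppose that $S_n\subseteq X_i$ and $S_n\to s$ for all $n\in\omega$. Then there are finite sets $F_n\subseteq S_n$ such that every neighbourhood of $s$ meets $F_n$ for almost all $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, we may assume that $S_n\subseteq N(s,n)\setminus\{s\}$ and that each $C^-_\alpha(s)$ misses $S_n$ for almost all $n$. Then $S=\bigcup_nS_n$ satisfies $S\pre s$. By \eqref{conv}:
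\begin{itemize}
\item[($*$)] every infinite subset of $S$ that has finite intersection with each $B_\alpha$ converges to $s$.
\end{itemize}

Let $Z$ consist of the unlabelled points and the points of $\bigcup_{k\le\max s}D_k$. By (B1), $Z\cap B_\alpha$ is finite for every $\alpha$. If $k>\max s$ and $t\in X_i\cap N(s,k)$, then $t\setminus k=t\setminus s$ has even size, so $t\notin D_k$. Therefore $S_n\cap D_k$ is finite for all $n$ and all $k>\max s$.

It follows that either $S_n\cap Z$ is infinite or infinitely many labels occur in $S_n$. By Ramsey's theorem, we may shrink the $S_n$ to infinite subsets and partition $\omega$ into sets $L_1,L_2,L_3$ so that:
\begin{itemize}
\item for $n\in L_1$, we have $S_n\subseteq Z$;
\item for $n\in L_2$, the points of $S_n$ have distinct labels, all of which are initial segments of one $z_n\in\omega^\omega$;
\item for $n\in L_3$, the points of $S_n$ have pairwise incomparable labels.
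\end{itemize}

We first choose $t_n\in S_n$ for $n\in L_1\cup L_2$ such that
\begin{equation}\label{avoid}
\text{for each $\alpha<\bb$,\quad $t_n\notin B_\alpha$ for almost all $n\in L_1\cup L_2$.}
\end{equation}
On $L_1$ any choice works, since $Z\cap B_\alpha$ is finite and $\max t_n>n$.

To handle $L_2$, use (U) to find $\beta<\bb$ such that, for every $n\in L_2$, there is $j_n\ge n$ with $z_n(j_n)<f_\beta(j_n)$. For $\alpha<\beta$, choose $g_\alpha\in\omega^\omega$ such that $\max t\le g_\alpha(n)$ for all $t$ in the finite set $S_n\cap B_\alpha$. Let $g$ eventually dominate each of these functions. For $n\in L_2$, choose $t_n\in S_n$ with $\max t_n>g(n)$ whose label has length greater than $j_n$.

If $\alpha<\beta$, then $t_n\notin B_\alpha$ for almost all $n\in L_2$ by the choice of $g$. If $\alpha\ge\beta$, then $z_n(j_n)<f_\beta(j_n)\le f_\alpha(j_n)$ for almost all $n\in L_2$. For these $n$ the label of $t_n$ is not an initial segment of $f_\alpha$, so $t_n\notin B_\alpha$. This proves \eqref{avoid}.

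Put $F_n=\{t_n\}$ for $n\in L_1\cup L_2$. For $n\in L_3$, let $F_n$ be any subset of $S_n$ of size $n+1$. Suppose that a neighbourhood $U$ of $s$ misses $F_n$ for all $n$ in an infinite set $J$.

If $J\cap(L_1\cup L_2)$ is infinite, then the corresponding points $t_n$ form an infinite subset of $S\setminus U$. By \eqref{avoid}, this subset has finite intersection with each $B_\alpha$. If instead $J\cap L_3$ is infinite, then Lemma \ref{wide} gives an infinite subset of $\bigcup_{n\in J\cap L_3}F_n\subseteq S\setminus U$ whose points have pairwise incomparable labels. By (B1), this subset meets each $B_\alpha$ in at most one point. In both cases ($*$) yields a set that is disjoint from $U$ and converges to $s$, a contradiction.
\end{proof}

\begin{proposition}\label{halves}
Every subspace of $X_0$ or of $X_1$ is H-separable.
\end{proposition}

\begin{proof}
Let $\emptyset\ne Y\subseteq X_i$, and let $E_n$ ($n\in\omega$) be dense subsets of $Y$. For each $y\in Y$ we find finite sets $F^y_n\subseteq E_n$ such that every neighbourhood of $y$ meets $F^y_n$ for almost all $n$.

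If $y\in E_n$, put $F^y_n=\{y\}$. For every other $n$, Proposition \ref{FU} gives an infinite subset of $E_n$ converging to $y$. If there are infinitely many such $n$, apply Lemma \ref{local} to these subsets. If there are only finitely many, put $F^y_n=\emptyset$ for them.

Now write $Y=\{y_j:j\in\omega\}$ and put $F_n=\bigcup_{j\le n}F^{y_j}_n$. Every nonempty open subset of $Y$ contains some $y_j$, and so it meets $F_n$ for almost all $n$.
\end{proof}

\section{Weight and $\pi$-weight}

\begin{proposition}\label{weight}
We have $\bb\le\pi w(X)\le w(X)\le\cc$. If $\pp=\bb$, then $\tau^*=\tau$, and hence $\pi w(X)=w(X)=\bb$.
\end{proposition}

\begin{proof}
The bound $w(X)\le\cc$ holds because $X$ is countable. The lower bound is a standard argument. Suppose that $\mathcal V$ is a $\pi$-base of size less than $\bb$. Choose $g\in\omega^\omega$ eventually dominating each function $k\mapsto\min\{\max t:t\in V\cap D_k\}$, for $V\in\mathcal V$. Then the sets $F_k=\{t\in D_k:\max t\le g(k)\}$ contradict Proposition \ref{notH}.

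Now assume $\pp=\bb$. Let $A$ be $\tau^*$-closed, and suppose that some $s\notin A$ lies in the $\tau$-closure of $A$. The set $\Gamma=\Gamma(A,s)$ is finite by Lemma \ref{finite}. For every finite $F\subseteq\bb$, choose a point of $A\cap W(s,n,F\cup\Gamma)$ for each $n$, and let $S_F$ be the set of these points. Then $S_F$ is infinite and $\tau_0$-converges to $s$. By Lemma \ref{trap}(a), there is $\beta(F)<\bb$ such that $S_F\cap I_\beta(s)$ is infinite whenever $\beta(F)\le\beta<\bb$.

Since $\bb$ is regular and uncountable, there is an infinite $\delta<\bb$ such that $\beta(F)<\delta$ for all finite $F\subseteq\delta$. The sets
\[
A\cap I_\delta(s)\cap W(s,n,F\cup\Gamma)\qquad(n\in\omega,\ F\subseteq\delta\text{ finite})
\]
are therefore infinite. They form a family of size less than $\pp$ that is closed under finite intersections. Let $S\subseteq A\cap I_\delta(s)$ be an infinite set almost contained in each of them.

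Then $S$ $\tau_0$-converges to $s$. The set $S\cap C^-_\alpha(s)$ is finite for $\alpha<\delta$ by construction, and for $\alpha\ge\delta$ by Lemma \ref{trap}(b). So $S\pre s$. For $\alpha\in\Gamma$, the set $S\cap B_\alpha$ is finite by construction and Lemma \ref{basic}(a). For $\alpha\notin\Gamma$, it is finite by the definition of $\Gamma$. By \eqref{conv} we get $S\to s$, contradicting $s\notin A$. Thus every $\tau^*$-closed set is $\tau$-closed.
\end{proof}

Theorem \ref{main} now follows from Propositions \ref{dense}, \ref{notH}, \ref{FU}, \ref{regular}, \ref{halves} and \ref{weight}.

\end{document}
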